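\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\mv}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{remark}{\underline{Remark}}[section]

\begin{document}

\title{Multiuser Secrecy Wireless Information and Power Transfer: Exact Convexity and the Exact Number of Energy Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In simultaneous wireless information and power transfer (SWIPT), energy receivers (ERs) may overhear the messages meant for information receivers (IRs). For $M$ transmit antennas, $K$ ERs and one IR, Liu, Zhang and Chua found the optimal secrecy beamformers by a search over semidefinite programs (SDPs), and bounded the number of energy beams by $\min(K,M)$. This paper treats any number $N$ of IRs, each with its own confidential message, for which a recent global method has exponential worst-case complexity. First, we show that all $N$ secrecy rate constraints become linear matrix inequalities under one change of variables. Energy maximization is therefore a single SDP, max-min secrecy rate maximization is solved by bisection, and every Karush--Kuhn--Tucker (KKT) point with positive rates is globally optimal. This holds even if the eavesdroppers collude, have several antennas, or cancel other users' signals. Second, for single-antenna non-colluding ERs, we determine the worst-case number of energy beams exactly, for all $M$, $K$, $N$ and all cancellation patterns common to the ERs. With one IR it equals $\min\{M-1,\lfloor\sqrt{K+1}\rfloor\}$. The worst case is attained on an open set of instances.
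\end{abstract}

\section{Introduction}

A multi-antenna transmitter can use one radio signal to deliver data to information receivers (IRs) and power to energy receivers (ERs). The ERs in such a simultaneous wireless information and power transfer (SWIPT) system need strong channels, which also make them capable eavesdroppers. Dedicated energy beams help in two ways: they carry power, and they act as artificial noise (AN) \cite{Goel}.

Liu, Zhang and Chua \cite{LZC} studied this system with $M$ transmit antennas, one IR and $K$ ERs. They posed two problems: (P1) maximizes the secrecy rate under energy constraints, and (P2) maximizes the weighted harvested energy under a secrecy rate constraint. Their main result \cite[Proposition 4.1]{LZC} shows that semidefinite relaxation (SDR) is tight once a signal-to-interference-plus-noise ratio (SINR) level is fixed, and that at most $\min(K,M)$ energy beams are needed. The SINR level is then found by a search. With $N$ IRs there is one level per message, so this search becomes $N$-dimensional.

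In this paper we strengthen both parts of that result. Theorem~\ref{thm:convex} shows that, for any $N$ and arbitrary channels, the designs that meet given secrecy rates are described exactly by linear matrix inequalities (LMIs). No search over SINR levels is needed. Theorem~\ref{thm:beams} gives the exact worst-case number of energy beams. If the ERs treat the other messages as noise, this number is
\[
\min\big\{M-1,\ \max(K-1,1),\ \lfloor\sqrt{K+N}\rfloor\big\}.
\]
If they can cancel other messages, it may be larger by one, and the theorem says exactly when. For the system of \cite{LZC}, the bound $\min(K,M)$ is replaced by the optimal bound $\min\{M-1,\lfloor\sqrt{K+1}\rfloor\}$.

Several earlier works concern the first result. For one IR and multi-antenna eavesdroppers, Li and Ma \cite{LiMa} combined a tight SDR with a line search. For several IRs, SDR applies when the IRs' SINRs and the eavesdroppers' rates are given separate thresholds \cite{NgSchober}, but this leaves the thresholds unoptimized. Multiuser problems involving the secrecy rates themselves have been treated by a two-stage method \cite{ZhangHuang} and by iterated convex approximation \cite{Nasir,Alageli}. The closest work is that of To \emph{et al.} \cite{To}, who maximize the minimum secrecy rate of $N$ users against $K$ eavesdroppers under convex constraints on the transmit covariance. Their global algorithm is a branch-and-bound method whose iteration bound is exponential in $N+K$. Theorem~\ref{thm:convex} solves the same problem to accuracy $\epsilon$ with $O(\log(1/\epsilon))$ convex feasibility problems. Our change of variables draws on the relation between rate and mean-square error used in \cite{WMMSE}, and on the Charnes--Cooper scaling \cite{CC}. Unlike the scaling in \cite{LZC,LiMa}, it has one factor per message and leaves the transmit covariance unchanged, so it applies to all messages at once.

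Regarding the second result, square-root rank bounds for semidefinite programs (SDPs) are classical \cite{Pataki,HuangPalomar}, and the upper bound $\sqrt{K+N}$ uses the same dimension count. Attiah and Yu \cite{AttiahYu} proved bounds of this type for joint sensing and communication without secrecy. A bound on the number of sensing beams under fixed eavesdropper SINR limits appears in \cite{SecureISAC}. The new parts here are the refinements of the other two terms and the matching lower bound. The latter must exclude every design with fewer beams, including those with different information beams and SINR levels.

Sections~\ref{sec:model} and \ref{sec:problem} give the model and the two problems. Section~\ref{sec:solution} solves them, and Section~\ref{sec:beams} counts the energy beams. Section~\ref{sec:example} gives examples and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

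{\it Notation}: Vectors and matrices are in bold face. $\mv e_k$ is the $k$th coordinate vector and $\mv 1$ is the all-one vector. For a subspace $\mathcal D$ of dimension $d$, $\mathbb H(\mathcal D)$ is the space of Hermitian matrices with range in $\mathcal D$; it has real dimension $d^2$.

\section{System Model}\label{sec:model}

A transmitter with $M\ge2$ antennas serves $N\ge1$ IRs and $K\ge1$ ERs, each with one antenna. IR $n$ has channel $\mv h_n\in\mathbb C^M$ and noise power $\sigma_n^2>0$. ER $k$ has channel $\mv g_k\in\mathbb C^M$ and noise power $\nu_k^2>0$. The channels are known to the transmitter and are otherwise arbitrary. The transmitted signal is
\[
\mv x=\sum_{n=1}^N\mv v_ns_n+\sum_{i=1}^d\mv w_i\tilde s_i ,
\]
where the information symbols $s_n$ and the energy symbols $\tilde s_i$ are independent $\mathcal{CN}(0,1)$ variables. Put
\[
\mv Q=\sum_i\mv w_i\mv w_i^H,\qquad \mv R=\mv Q+\sum_n\mv v_n\mv v_n^H .
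\]
A \emph{design} is a pair $(\{\mv v_n\},\mv Q)$ with $\mv Q\succeq\mv0$. It needs $\rank(\mv Q)$ energy beams and uses power $\Tr(\mv R)$. ER $k$ harvests $E_k=\zeta\mv g_k^H\mv R\mv g_k$, where $0<\zeta\le1$. The received power and the SINR at IR $n$ are
\[
T_n=\mv h_n^H\mv R\mv h_n+\sigma_n^2,\qquad
{\rm SINR}_n=\frac{|\mv h_n^H\mv v_n|^2}{T_n-|\mv h_n^H\mv v_n|^2}.
\]

Message $n$ must be protected from a finite non-empty set $\mathcal E_n$ of eavesdroppers; we regard these sets as disjoint. An eavesdropper $e\in\mathcal E_n$ observes $\mv G_e^H\mv x$ in Gaussian noise of covariance $\mv\Omega_e\succ\mv0$. It cancels the symbols $s_j$ with $j$ in a given set $J_e\subseteq\{1,\dots,N\}\setminus\{n\}$. The remaining covariance and the SINR after optimal combining are
\[
\mv T_e=\mv G_e^H\Big(\mv R-\sum_{j\in J_e}\mv v_j\mv v_j^H\Big)\mv G_e+\mv\Omega_e,\qquad
{\rm SINR}_e=\mv v_n^H\mv G_e\big(\mv T_e-\mv G_e^H\mv v_n\mv v_n^H\mv G_e\big)^{-1}\mv G_e^H\mv v_n .
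\]
The secrecy rate of IR $n$ is defined as
\begin{equation}\label{eq:rate}
r_n=\min_{e\in\mathcal E_n}r_{n,e},\qquad r_{n,e}=\log_2\frac{1+{\rm SINR}_n}{1+{\rm SINR}_e}.
\end{equation}
As in \cite{LZC,To}, we take \eqref{eq:rate} as the design criterion. Optimality always refers to this criterion, and not to secrecy capacity over all codes.

Colluding ERs are modelled by placing their channels in the columns of $\mv G_e$. An IR $j$ that listens to message $n$ corresponds to $\mv G_e=\mv h_j$ and $J_e=\{j\}$. We speak of the \emph{ER model} when $\mathcal E_n$ consists of the $K$ individual ERs, all with the same cancellation set $J_n$. The usual choices are no cancellation ($J_n=\emptyset$), successive cancellation ($J_n=\{1,\dots,n-1\}$) and full cancellation ($J_n=\{j:j\ne n\}$). The system of \cite{LZC} is the ER model with $N=1$.

\section{Problem Formulation}\label{sec:problem}

Given rate weights $\beta_n>0$, energy targets $\bar E_k$ and a power budget $\bar P$, the first problem is
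\begin{align*}
\mathrm{(P1)}:\quad\mathop{\mathtt{Maximize}}_{\{\mv v_n\},\,\mv Q\succeq\mv0}&\quad\min_n\ r_n/\beta_n\\
\mathtt{Subject\ to}&\quad E_k\ge\bar E_k\ \ \forall k,\qquad\Tr(\mv R)\le\bar P .
\end{align*}
Given energy weights $\mu_k\ge0$ and rate targets $\bar r_n>0$, the second is
\begin{align*}
\mathrm{(P2)}:\quad\mathop{\mathtt{Maximize}}_{\{\mv v_n\},\,\mv Q\succeq\mv0}&\quad\sum_k\mu_kE_k\\
\mathtt{Subject\ to}&\quad r_n\ge\bar r_n\ \ \forall n,\qquad\Tr(\mv R)\le\bar P .
\end{align*}
In the ER model with $N=1$ these are the two problems of \cite{LZC}. Energy and power are linear in $\mv R$, so the difficulty lies in the rate constraints.

\section{Optimal Solutions to Problems (P1) and (P2)}\label{sec:solution}

\subsection{An Exact Convex Description of the Rate Constraints}

Fix targets $\bar r_n>0$ and let $\tau_n=2^{\bar r_n}>1$. By the matrix inversion lemma, $(1+{\rm SINR}_e)^{-1}=1-\mv v_n^H\mv G_e\mv T_e^{-1}\mv G_e^H\mv v_n$. Also $(1+{\rm SINR}_n)^{-1}=1-|\mv h_n^H\mv v_n|^2/T_n$. Hence
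\begin{equation}\label{eq:f}
r_{n,e}-\bar r_n=\log_2\Big(1-\frac{1+{\rm SINR}_n}{\tau_n}f_e\Big),\qquad
f_e=\tau_n-1+\mv v_n^H\mv G_e\mv T_e^{-1}\mv G_e^H\mv v_n-\tau_n\frac{|\mv h_n^H\mv v_n|^2}{T_n}.
\end{equation}
A design therefore meets the targets if and only if $f_e\le0$ for every $e$.

We now let the variance $a_n$ of the $n$th information symbol vary, and use its correlation $\mv u_n$ with $\mv x$ as a variable. A point $\xi=(\{a_n\},\{\mv u_n\},\mv R)$ with all $a_n>0$ determines
\begin{equation}\label{eq:map}
\mv v_n=\frac{\mv u_n}{\sqrt{a_n}},\qquad\mv Q=\mv R-\sum_n\frac{\mv u_n\mv u_n^H}{a_n}.
\end{equation}
For $e\in\mathcal E_n$ define
\begin{equation}\label{eq:psi}
\psi_n=\tau_n\big(2\re(\mv h_n^H\mv u_n)-T_n\big)-(\tau_n-1)a_n,\qquad
\phi_e=\mv u_n^H\mv G_e\mv T_e^{-1}\mv G_e^H\mv u_n-\psi_n .
\end{equation}
Note that $\psi_n$ is affine in $\xi$. Expanding the square gives the identity
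\begin{equation}\label{eq:key}
\phi_e=a_nf_e+\frac{\tau_n}{T_n}\,\big|\mv h_n^H\mv u_n-T_n\big|^2 .
\end{equation}

Let $\mv A={\rm diag}(a_1,\dots,a_N)$ and $\mv U=[\mv u_1,\dots,\mv u_N]$. Let $\mv A_e$ and $\mv U_e$ be the principal submatrix and the columns indexed by $J_e$. Denote by $\mathcal C$ the set of all $\xi$ that satisfy the LMIs
\begin{equation}\label{eq:lmi}
\begin{bmatrix}\mv A&\mv U^H\\ \mv U&\mv R\end{bmatrix}\succeq\mv0,\qquad
\begin{bmatrix}
\psi_n&\mv0&\mv u_n^H\mv G_e\\
\mv0&\mv A_e&\mv U_e^H\mv G_e\\
\mv G_e^H\mv u_n&\mv G_e^H\mv U_e&\mv G_e^H\mv R\mv G_e+\mv\Omega_e
\end{bmatrix}\succeq\mv0\quad\forall n,\ \forall e\in\mathcal E_n .
\end{equation}
The middle row and column are absent if $J_e=\emptyset$.

\begin{lemma}\label{lem:lmi}
A point $\xi$ lies in $\mathcal C$ if and only if all $a_n>0$, $\mv Q\succeq\mv0$ and all $\phi_e\le0$. For every $P$, the set $\{\xi\in\mathcal C:\Tr(\mv R)\le P\}$ is compact.
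\end{lemma}

\begin{IEEEproof}
The LMIs imply $a_n\ge0$, $\mv R\succeq\mv0$ and $\psi_n\ge0$. If $a_n=0$, then $\mv u_n=\mv0$ and $\psi_n=-\tau_nT_n<0$. So they imply $a_n>0$. Given $a_n>0$, the first LMI is equivalent to $\mv Q\succeq\mv0$ by a Schur complement, and then $\mv T_e\succeq\mv\Omega_e\succ\mv0$. Taking Schur complements with respect to $\mv A_e$ and then $\mv T_e$ turns the second LMI into $\phi_e\le0$.

If $\Tr(\mv R)\le P$, then $\|\mv u_n\|^2\le a_nP$. From $\psi_n\ge0$ we get $(\tau_n-1)a_n\le2\tau_n\|\mv h_n\|\sqrt{a_nP}$. Thus the set is bounded, and it is closed by \eqref{eq:lmi}.
\end{IEEEproof}

\begin{theorem}\label{thm:convex}
For arbitrary $M,N,K$, channels and eavesdropper sets, the following hold.
\begin{itemize}
\item[1.] The map \eqref{eq:map} sends every point of $\mathcal C$ to a design with $r_n\ge\bar r_n$ for all $n$. Every such design arises in this way, up to the phases of the $\mv v_n$.
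\item[2.] (P2) is equivalent to the single SDP
\[
\mathop{\mathtt{Maximize}}_{\xi}\quad\zeta\sum_k\mu_k\mv g_k^H\mv R\mv g_k\qquad
\mathtt{Subject\ to}\quad\eqref{eq:lmi},\quad\Tr(\mv R)\le\bar P .
\]
Every optimal point of this SDP gives optimal beamformers through \eqref{eq:map}.
\item[3.] Let $t_{\max}=\min_n\beta_n^{-1}\log_2(1+\bar P\|\mv h_n\|^2/\sigma_n^2)$ and $0<\epsilon<t_{\max}$. A feasible instance of (P1) is solved to accuracy $\epsilon$ by at most $1+\lceil\log_2(t_{\max}/\epsilon)\rceil$ SDP feasibility problems.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
If $\xi\in\mathcal C$, then Lemma~\ref{lem:lmi} and \eqref{eq:key} give $\mv Q\succeq\mv0$ and $f_e\le0$ for all $e$. Conversely, take a design that meets the targets. Since $r_n>0$, we have $\mv h_n^H\mv v_n\neq0$, and we rotate $\mv v_n$ to make this number positive. Set
\begin{equation}\label{eq:lift}
\sqrt{a_n}=\frac{T_n}{\mv h_n^H\mv v_n},\qquad\mv u_n=\sqrt{a_n}\,\mv v_n .
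\end{equation}
Then $\mv h_n^H\mv u_n=T_n$, so $\phi_e=a_nf_e\le0$ and $\xi\in\mathcal C$. This proves part 1. Both directions preserve $\mv R$, which gives part 2.

For part 3, one SDP finds $\mv R\succeq\mv0$ satisfying the energy and power constraints. The design with $\mv Q=\mv R$ and all $\mv v_n=\mv0$ has value $0$, so the optimal value lies in $[0,t_{\max}]$. By part 1, a value of at least $t>0$ is attainable if and only if \eqref{eq:lmi}, with $\bar r_n=\beta_nt$, is feasible together with the energy and power constraints. Bisection on $t$ completes the proof.
\end{IEEEproof}

We call the point defined by \eqref{eq:lift} the \emph{canonical lift} of the design. Each SDP has $M^2+2MN+N$ real variables and one LMI per eavesdropper, in addition to the first LMI in \eqref{eq:lmi}.

\begin{remark}
Since $\mv R$ is preserved, the energy and power constraints may be replaced by any convex constraints on $\mv R$ and auxiliary variables. Examples are per-antenna power limits, and the power equality and beampattern error constraint of \cite{To}. The max-min problem of \cite{To} is thus solved globally by bisection.
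\end{remark}

\begin{remark}
One beam per IR loses nothing. Suppose that message $n$ is carried by $\mv x_n\sim\mathcal{CN}(\mv0,\mv S_n)$, and that the rates, written as differences of mutual informations, are positive. Following a known construction (see \cite{LiuRadar,To}), put $\mv v_n=\mv S_n\mv h_n/(\mv h_n^H\mv S_n\mv h_n)^{1/2}$ and move $\mv S_n-\mv v_n\mv v_n^H\succeq\mv0$ into $\mv Q$. This preserves $\mv R$ and each ${\rm SINR}_n$. The new symbol $s_n\propto\mv h_n^H\mv x_n$ is a function of $\mv x_n$. If $\mv y_e$ is the observation of $e$, data processing gives $I(s_n;\mv y_e,s_{J_e})\le I(\mv x_n;\mv y_e,\mv x_{J_e})$, so no leakage increases.
\end{remark}

\subsection{Global Optimality of KKT Points}

The convex description also gives information about the original variables. Write (P1) as the maximization of $t$ subject to $r_{n,e}\ge\beta_nt$ for all $n$ and $e\in\mathcal E_n$, together with its other constraints. Write the rate constraints of (P2) as $r_{n,e}\ge\bar r_n$. Both are then smooth problems with the conic constraint $\mv Q\succeq\mv0$.

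\begin{corollary}\label{cor:kkt}
In the variables $(\{\mv v_n\},\mv Q)$, every KKT point of (P2) is globally optimal. So is every KKT point of (P1) with $t>0$.
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:kkt}.
\end{IEEEproof}

\section{Number of Energy Beams in Problems (P1) and (P2)}\label{sec:beams}

This section concerns the ER model. Let $\mathcal X=\bigcup_nJ_n$ be the set of messages that the ERs cancel when decoding some other message, and let $N'=|\mathcal X|$. Define
\begin{equation}\label{eq:dstar}
d^\ast=\min\big\{M-\delta_1,\ K-\delta_2,\ \lfloor\sqrt{K+N}\rfloor\big\},\qquad
\delta_1=\begin{cases}1,&N'<N,\\0,&N'=N,\end{cases}\qquad
\delta_2=\begin{cases}1,&K+N'<K^2,\\0,&K+N'\ge K^2.\end{cases}
\end{equation}
Note that $d^\ast\ge1$.

\begin{theorem}\label{thm:beams}
Fix any $M\ge2$, $N\ge1$, $K\ge1$ and cancellation sets $J_1,\dots,J_N$.
\begin{itemize}
\item[1.] For all channels, any design with positive secrecy rates can be replaced by one with $\rank(\mv Q)\le d^\ast$, the same harvested energies, no smaller secrecy rates and no larger power. Hence (P2), if feasible, and (P1), if its value is positive, have optimal solutions with at most $d^\ast$ energy beams.
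\item[2.] For each of (P1) and (P2), there is a non-empty open set of feasible instances in which every optimal solution has positive secrecy rates and $\rank(\mv Q)\ge d^\ast$.
\end{itemize}
\end{theorem}

Here an instance consists of the channels, noise powers, weights, targets and power budget. Part 2 rests on the following lemma, in which the rates, the total energy and the power together determine the energy covariance.

\begin{lemma}\label{lem:rigid}
There are channels, noise powers and a design $(\{\mv v_n^\circ\},\mv Q^\circ)$ with $\rank(\mv Q^\circ)=d^\ast$, covariance $\mv R^\circ$, rates $r_n^\circ>0$ and energies $E_k^\circ>0$, such that every design satisfying
\begin{equation}\label{eq:dominate}
r_n\ge r_n^\circ\ \ \forall n,\qquad\sum_kE_k\ge\sum_kE_k^\circ,\qquad\Tr(\mv R)\le\Tr(\mv R^\circ)
\end{equation}
has $\mv R=\mv R^\circ$ and $\mv Q=\mv Q^\circ$.
\end{lemma}

\begin{IEEEproof}
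See Appendix~\ref{app:rigid}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:beams}]
Part 1 is proved in Appendix~\ref{app:upper}. For part 2, start from Lemma~\ref{lem:rigid}. There is an $\epsilon>0$ with the following property: if the channels and noise powers change by at most $\epsilon$, then every design that satisfies each inequality of \eqref{eq:dominate} to within $\epsilon$ has $\rank(\mv Q)\ge d^\ast$. Otherwise, by compactness and continuity, designs of smaller rank would converge to a design of smaller rank satisfying \eqref{eq:dominate}. We may take $\epsilon<\min_nr_n^\circ$.

Choose a small $\eta>0$ and let $\bar P=\Tr(\mv R^\circ)+\eta$. For (P1) take $\beta_n=r_n^\circ$ and $\bar E_k=(1-\eta)E_k^\circ$. For (P2) take $\mu_k=1$ and $\bar r_n=(1-\eta)r_n^\circ$. In all instances close enough to these, the design of the lemma is feasible. An optimal solution is feasible and at least as good as that design, so it satisfies \eqref{eq:dominate} to within $\epsilon$.
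\end{IEEEproof}

\begin{corollary}\label{cor:one}
With one IR, the worst-case number of energy beams in each of (P1) and (P2), over instances with a positive secrecy rate, is exactly $\min\{M-1,\lfloor\sqrt{K+1}\rfloor\}$.
\end{corollary}

\begin{IEEEproof}
Here $N'=0$, so $\delta_1=1$ and $K-\delta_2=\max(K-1,1)\ge\lfloor\sqrt{K+1}\rfloor$.
\end{IEEEproof}

\begin{remark}
In \cite{LZC} the channels are in general position, and the ERs' channels have larger norms than the IR's. These assumptions do not lower the worst case. The first holds on a dense set, and Theorem~\ref{thm:beams} provides an open set. The second is obtained by multiplying all $\mv g_k$ and $\nu_k$ by a large constant, and the energy targets by its square.
\end{remark}

\section{Numerical Example}\label{sec:example}

The two systems simulated in \cite{LZC} have $(M,K)=(4,3)$ and $(9,7)$. The bound $\min(K,M)$ gives three and seven energy beams, whereas Corollary~\ref{cor:one} gives two in both cases. For $(M,K)=(64,48)$ the count falls from $48$ to $7$. Cancellation can matter when there are several IRs. For $(M,K,N)=(8,3,6)$, we have $d^\ast=2$ with no cancellation or successive cancellation, and $d^\ast=3$ with full cancellation.

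With one IR, the smallest system that can need two energy beams has $M=K=3$. The construction of Appendix~\ref{app:rigid} with $L=6$ and $\alpha=2/3$ gives, after rescaling the IR's channel and noise,
\[
\mv g_k=\mv e_k,\quad\nu_k^2=\tfrac{13}3,\quad
\mv h_1=(2+\mathrm i,\ 3\mathrm i,\ -2+\mathrm i)^T,\quad\sigma_1^2=\tfrac{598}3 .
\]
Power is measured by $\Tr(\mv W\mv R)$ with $\mv W=\mv I+\mv1\mv1^H-\mv h_1\mv h_1^H/37\succ\mv0$; this is the ordinary power in the coordinates $\mv W^{1/2}\mv x$. The design $\mv v_1=(1,\mathrm i,-1)^T$, $\mv Q=\mv I-\mv1\mv1^H/3$ has SINR $7/30$ at the IR and $1/5$ at each ER. Its secrecy rate is $\log_2(37/36)$ and its total harvested energy is $5\zeta$. Every design that matches these two figures without using more power has this same rank-two $\mv Q$.

\section{Conclusion}\label{sec:conclusion}

Secrecy beamforming with AN and prescribed secrecy rates is a convex problem for any number of single-antenna IRs, under arbitrary collusion and cancellation by the eavesdroppers. This solves the multiuser forms of both problems of \cite{LZC}. In the ER model, the worst-case number of energy beams is exactly \eqref{eq:dstar}. We have not determined the corresponding number for multi-antenna or colluding eavesdroppers, and our results do not cover maximization of the sum of the secrecy rates.

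\appendices

\section{Proof of Corollary \ref{cor:kkt}}\label{app:kkt}

Take a KKT point, and in the case of (P1) set $\bar r_n=\beta_nt$. The KKT conditions are invariant under phase rotations of the $\mv v_n$, so we may form the canonical lift $\xi^\ast$. Regard all functions as functions of $\xi$ through \eqref{eq:map}.

The last term of \eqref{eq:key} and its gradient vanish at $\xi^\ast$. If the constraint for $e$ is active, then $f_e=0$, and hence $\phi_e=0$ and $\nabla\phi_e=a_n\nabla f_e$ at $\xi^\ast$. By \eqref{eq:f}, this gradient is a negative multiple of $\nabla r_{n,e}$. After a positive rescaling of the rate multipliers, stationarity and the chain rule therefore show that
\[
\mathcal L(\xi)=\sum_e\lambda_e\phi_e-\sum_k\alpha_kE_k+\theta\Tr(\mv R)-\Tr(\mv Y\mv Q)
\]
has zero gradient at $\xi^\ast$. Here $\lambda_e\ge0$, $\theta\ge0$ and $\mv Y\succeq\mv0$ satisfy complementary slackness. In (P2), $\alpha_k=\mu_k$. In (P1), $\alpha_k\ge0$ is the multiplier of the $k$th energy constraint.

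The set $\{\xi:a_n>0\ \forall n,\ \mv Q\succeq\mv0\}$ is convex. On it $\phi_e$ is convex, because $\phi_e\le s$ is the second LMI of \eqref{eq:lmi} with $\psi_n+s$ in place of $\psi_n$. The term $-\Tr(\mv Y\mv Q)=\sum_n\mv u_n^H\mv Y\mv u_n/a_n-\Tr(\mv Y\mv R)$ is convex as well. So $\xi^\ast$ minimizes $\mathcal L$ on this set. If $\xi$ is the canonical lift of a feasible design with rates at least $\bar r_n$, complementary slackness gives
\begin{equation}\label{eq:kkt}
0\le\mathcal L(\xi)-\mathcal L(\xi^\ast)\le\sum_e\lambda_e\phi_e(\xi)-\sum_k\alpha_k\big(E_k(\xi)-E_k(\xi^\ast)\big).
\end{equation}
Since $\phi_e(\xi)\le0$, this proves optimality for (P2).

For (P1), complementary slackness gives $\alpha_k(E_k(\xi)-E_k(\xi^\ast))\ge0$, and stationarity in $t$ forces some $\lambda_e>0$. A design with objective larger than $t$ would have $\phi_e(\xi)<0$ for every $e$, contradicting \eqref{eq:kkt}.

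\section{Proof of Part 1 of Theorem \ref{thm:beams}}\label{app:upper}

In the ER model the constraints $\phi_e\le0$ read
\begin{equation}\label{eq:scalar}
\phi_{kn}=\frac{|\mv g_k^H\mv u_n|^2}{T_{kn}}-\psi_n\le0,\qquad
T_{kn}=\Theta_k-\sum_{j\in J_n}\frac{|\mv g_k^H\mv u_j|^2}{a_j},\qquad
\Theta_k=\mv g_k^H\mv R\mv g_k+\nu_k^2 .
\end{equation}
Take the rates of the given design as the targets. Let $\mathcal F$ be the convex set of points of $\mathcal C$ at which every $\Theta_k$ has the same value as in that design. Minimize $\Tr(\mv R)$ over $\mathcal F$, and then minimize $\sum_na_n$ over the minimizers. By Lemma~\ref{lem:lmi}, the result is a non-empty compact face of $\mathcal F$. Let $\xi$ be an extreme point of this face, and hence of $\mathcal F$. Its design has the required energies, rates and power. Let $\mathcal D$ be the range of its matrix $\mv Q$, and $d=\dim\mathcal D$. Adding a small element of $\mathbb H(\mathcal D)$ to $\mv Q$ keeps it positive semidefinite.

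\emph{1) $d^2\le K+N$.} Otherwise there is a non-zero $\mv\Delta\in\mathbb H(\mathcal D)$ with $\mv g_k^H\mv\Delta\mv g_k=\mv h_n^H\mv\Delta\mv h_n=0$ for all $k$ and $n$. For small $\epsilon$, replacing $\mv R$ by $\mv R\pm\epsilon\mv\Delta$ gives two points of $\mathcal F$ with midpoint $\xi$, a contradiction.

\emph{2) $d\le M-\delta_1$.} Suppose that $d=M$ and $n\notin\mathcal X$. Decrease $a_n$ slightly. Then $\mv Q$ stays positive definite, $\psi_n$ increases, and no $T_{kj}$ changes. The new point lies in $\mathcal F$ and has the same $\mv R$, contradicting the minimality of $\sum_na_n$.

\emph{3) $d\le K$.} Let $\mathcal N=\{\mv q:\mv g_k^H\mv q=0\ \forall k\}$. Suppose that $\mv0\ne\mv q\in\mathcal D\cap\mathcal N$, and subtract $\epsilon\mv q\mv q^H$ from $\mv R$. This preserves all $\Theta_k$ and $T_{kn}$, decreases no $\psi_n$, and lowers the power, a contradiction. So $\mathcal D\cap\mathcal N=\{\mv0\}$. Since $\dim\mathcal N\ge M-K$, we get $d\le K$.

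\emph{4) $d\le K-\delta_2$.} Suppose that $d=K$ and $K^2>K+N'$. Step 3 gives $\mathbb C^M=\mathcal N\oplus\mathcal D$. For $n\notin\mathcal X$ write $\mv u_n=a_n(\mv q_n+\mv z_n)$ with $\mv q_n\in\mathcal N$ and $\mv z_n\in\mathcal D$. For real numbers $x_n$, $n\notin\mathcal X$, and $\mv\Delta\in\mathbb H(\mathcal D)$, consider the line
\[
a_n(\epsilon)=a_n+\epsilon x_n,\quad\mv u_n(\epsilon)=\mv u_n+\epsilon x_n\mv q_n\quad(n\notin\mathcal X),\qquad
\mv R(\epsilon)=\mv R+\epsilon\Big(\mv\Delta+\sum_{n\notin\mathcal X}x_n\mv q_n\mv q_n^H\Big),
\]
with the other variables fixed. Requiring all $\Theta_k$ and $\psi_n$ to be constant on this line imposes $K+N$ homogeneous real linear equations. There are $K^2+N-N'>K+N$ unknowns, so a non-zero solution exists, and its line is not constant.

On this line every $\mv g_k^H\mv u_n$ is constant, and so is $a_j$ for $j\in\mathcal X$. Hence every $\phi_{kn}$ is constant. Finally, \eqref{eq:map} gives
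\[
\mv Q(\epsilon)=\mv Q+\epsilon\mv\Delta+\sum_{n\notin\mathcal X}\Big(a_n-\frac{a_n^2}{a_n+\epsilon x_n}\Big)\mv z_n\mv z_n^H .
\]
The change lies in $\mathbb H(\mathcal D)$, so $\mv Q(\epsilon)\succeq\mv0$ for small $\epsilon$ of either sign. This contradicts the extremality of $\xi$.

Together the four steps give $d\le d^\ast$.

\section{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}

Write $d=d^\ast$. We make two reductions. First, power may be measured by $\Tr(\mv W\mv R)$ for any $\mv W\succ\mv0$. Indeed, multiplying the beams by $\mv W^{1/2}$ and the channels by $\mv W^{-1/2}$ restores the ordinary power and preserves rates, energies and ranks. Second, it suffices to use $M_0\le M$ antennas and then pad the channels with zeros. If a design satisfies \eqref{eq:dominate}, so does its restriction to the first $M_0$ coordinates. That restriction then uses all the power, and the other coordinates vanish.

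\subsection{Beams and ER Channels}

We define integers $m$ and $M_0$, a vector $\mv c\in\mathbb C^{M_0}$ and a set $\mathcal P$ of IRs in two cases.

\emph{Case A: $d^2>K+N'$.} By \eqref{eq:dstar} we have $d\ge2$, $N'<N$ and $\delta_2=1$, so $d+1\le\min(M,K)$. Put $m=M_0=d+1$, $\mv c=\mv1$ and $\mathcal P=\{1,\dots,N\}$.

\emph{Case B: $d^2\le K+N'$.} Put $m=d$, $M_0=d+\delta_1$ and $\mathcal P=\mathcal X$. Let $\mv c=\mv e_{d+1}$ if $\delta_1=1$, and $\mv c=\mv0$ otherwise.

Identify $\mathbb C^m$ with the span of $\mv e_1,\dots,\mv e_m$. In both cases $m\le K$ and $K+|\mathcal P|\ge d^2$, and $\mathcal D=\mv c^\perp$ is a $d$-dimensional subspace of $\mathbb C^m$. Let $\mv\Pi$ be the orthogonal projector onto $\mathcal D$. For vectors $\mv z_n\in\mathbb C^m$ whose $m$ entries have modulus one, set
\[
\mv Q^\circ=\mv\Pi,\qquad
\mv v_n^\circ=\begin{cases}\mv z_n,&n\in\mathcal P,\\ \mv z_n+\mv c,&n\notin\mathcal P,\end{cases}\qquad
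\mv g_k=\mv e_k\quad(k\le m).
\]
The remaining $\mv g_k$ will lie in $\mathbb C^m$. Write $b_{kn}=\mv g_k^H\mv v_n^\circ=\mv g_k^H\mv z_n$. We claim that the choices can be made so that:
\begin{itemize}
\item[(a)] the matrices $\mv\Pi\mv g_k\mv g_k^H\mv\Pi$, $k\le K$, and $\mv\Pi\mv z_n\mv z_n^H\mv\Pi$, $n\in\mathcal P$, span $\mathbb H(\mathcal D)$;
\item[(b)] $\mv c^H\mv v_n^\circ\ne0$ for $n\notin\mathcal X$;
\item[(c)] if $m=1$, all $\mv g_k$ equal $\mv e_1$; if $m\ge2$ and $k>m$, then $b_{k1}=1$ and $|b_{kn}|<1$ for $n\ne1$.
\end{itemize}
Property (b) is automatic in Case B. For $m=1$, take all $\mv z_n$ and $\mv g_k$ equal to $\mv e_1$.

Let $m\ge2$. The $m$ matrices $\mv\Pi\mv e_k\mv e_k^H\mv\Pi$, $k\le m$, are linearly independent. This is clear in Case B. In Case A their Gram matrix is $(1-2/m)\mv I+\mv1\mv1^H/m^2$, which is positive definite since $m\ge3$. Moreover, the matrices $\mv e_k\mv e_k^H$ and all $\mv z\mv z^H$ with unimodular entries span $\mathbb H(\mathbb C^m)$. Indeed, a Hermitian $\mv X$ orthogonal to all of them has zero diagonal, and its other entries are the Fourier coefficients of the zero function $\mv z^H\mv X\mv z$.

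We can therefore choose the $\mv z_n$, $n\in\mathcal P$, one at a time so that the span in (a), using only $k\le m$, has dimension $\min(d^2,m+|\mathcal P|)$. Choose the other $\mv z_n$ arbitrarily. A small change of phases preserves this dimension, ensures (b), and makes $\mv z_n$ non-parallel to $\mv z_1$ for $n\ne1$.

Now every $\mv g$ near $\mv z_1/m$ in the hyperplane $\mv g^H\mv z_1=1$ of $\mathbb C^m$ satisfies the conditions in (c). The complex multiples of these vectors contain an open subset of $\mathbb C^m$, so the matrices $\mv g\mv g^H$ span $\mathbb H(\mathbb C^m)$. Choosing $\mv g_{m+1},\dots,\mv g_K$ among them raises the dimension to $\min(d^2,K+|\mathcal P|)=d^2$. This proves the claim.

\subsection{Noise Powers, IR Channels and the Power Matrix}

Let $L>2N$ be large and put $L_n=L-|J_n|$. Define weights with $\sum_kp_{kn}=1$ by
\[
p_{k1}=\begin{cases}\frac1m\big(1-\frac{K-m}L\big),&k\le m,\\ \frac1L,&k>m,\end{cases}\qquad
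p_{kn}=\begin{cases}\frac1m,&k\le m,\\0,&k>m\end{cases}\quad(n\ne1).
\]
Let $\xi^\circ$ be the point with $a_n=1$, $\mv u_n=\mv v_n^\circ$ and $\mv R=\mv R^\circ=\mv\Pi+\sum_n\mv v_n^\circ\mv v_n^{\circ H}$. A superscript $\circ$ denotes a value at this point.

Choose $\nu_k^2$ so that $T_{k1}^\circ=L_1$ in \eqref{eq:scalar}; it is positive for large $L$. If $k\le m$ or $m=1$, then $\Theta_k^\circ=L$ and $T_{kn}^\circ=L_n$ for all $n$. In every case $T_{kn}^\circ=L+O(1)$. By (c), for large $L$,
\begin{equation}\label{eq:active}
\frac{|b_{kn}|^2}{T_{kn}^\circ}\le\frac1{L_n}\quad\forall k,n,\qquad\qquad
|b_{kn}|=1\ \text{ and }\ T_{kn}^\circ=L_n\quad\text{if }p_{kn}>0 .
\end{equation}

Next define
\begin{gather}
\mv F_n=\sum_kp_{kn}\mv g_k\mv g_k^H,\qquad
\mv B_n=\mv c\mv c^H+\sum_{j:\,n\in J_j}\mv F_j,\qquad
\kappa_n=\mv v_n^{\circ H}\mv B_n\mv v_n^\circ,\nonumber\\
\omega_n=L_n^2+\kappa_n,\qquad\tau_n=\frac{\omega_n}{L_n^2},\qquad
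\mv h_n=\frac{(L_n\mv F_n+\mv B_n)\mv v_n^\circ}{\omega_n}.\label{eq:h}
\end{gather}
We have $\kappa_n>0$. For $n\notin\mathcal X$ this follows from (b), and for $n\in J_j$ from $\mv v_n^{\circ H}\mv F_j\mv v_n^\circ\ge p_{1j}$. Hence $\tau_n>1$.

As $L\to\infty$, $\kappa_n$ stays bounded and $mL\mv h_n\to\mv z_n$. So for large $L$, (a) gives
\begin{equation}\label{eq:span}
\{\mv\Pi\mv g_k\mv g_k^H\mv\Pi:k\le K\}\cup\{\mv\Pi\mv h_n\mv h_n^H\mv\Pi:n\in\mathcal P\}\quad\text{spans }\mathbb H(\mathcal D).
\end{equation}
Since $\mv v_n^{\circ H}\mv F_n\mv v_n^\circ=1$, we have $\mv h_n^H\mv v_n^\circ=(L_n+\kappa_n)/\omega_n$. Put
\[
\sigma_n^2=\mv h_n^H\mv v_n^\circ-\mv h_n^H\mv R^\circ\mv h_n=L^{-1}+O(L^{-2})>0 .
\]
Then $T_n^\circ=\mv h_n^H\mv v_n^\circ$. With these $\tau_n$, definition \eqref{eq:psi} becomes
\begin{equation}\label{eq:psiL}
L_n^2\psi_n=\omega_n\big(2\re(\mv h_n^H\mv u_n)-T_n\big)-\kappa_na_n ,
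\end{equation}
and so $\psi_n^\circ=1/L_n$. By \eqref{eq:active}, $\phi_{kn}^\circ\le0$, with equality when $p_{kn}>0$. By \eqref{eq:key} and \eqref{eq:f}, the design has rates $r_n^\circ=\log_2\tau_n>0$. Also $E_k^\circ\ge\zeta|b_{k1}|^2>0$.

Finally, let
\[
\mv W_0=\mv c\mv c^H+\sum_n\mv F_n-\sum_n\omega_n\mv h_n\mv h_n^H,\qquad
\mv W=\mv W_0+\alpha\sum_k\mv g_k\mv g_k^H .
\]
If $M_0=m$, the $\mv g_k$ span the whole space, so $\mv W\succ\mv0$ for large $\alpha>0$. Otherwise we are in Case B with $\mv c=\mv e_{d+1}$, and \eqref{eq:h} gives
\begin{equation}\label{eq:ch}
\mv c^H\mv h_n=0\quad(n\in\mathcal X),\qquad\qquad\kappa_n=1,\quad\mv c^H\mv h_n=1/\omega_n\quad(n\notin\mathcal X).
\end{equation}
Then $\mv c^H\mv W_0\mv c=1-\sum_{n\notin\mathcal X}1/\omega_n>0$, because $\omega_n>N^2$. The $\mv g_k$ span $\mv c^\perp$, so a Schur complement again gives $\mv W\succ\mv0$ for large $\alpha>0$. We fix such an $\alpha$ and measure power by $\Tr(\mv W\mv R)$.

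\subsection{A Global Certificate}

For every $\xi$ with all $a_n>0$ and $\mv Q\succeq\mv0$, we claim that
\begin{align}
\Tr\big(\mv W_0(\mv R-\mv R^\circ)\big)={}&\mv c^H\mv Q\mv c+\sum_n\frac{|\mv c^H(\mv u_n-a_n\mv v_n^\circ)|^2}{a_n}\nonumber\\
&+\sum_{n,k}p_{kn}\bigg[-L_n^2\phi_{kn}+\frac{|L_n\mv g_k^H\mv u_n-T_{kn}b_{kn}|^2}{T_{kn}}+\sum_{j\in J_n}\frac{|\mv g_k^H(\mv u_j-a_j\mv v_j^\circ)|^2}{a_j}\bigg].\label{eq:cert}
\end{align}
To verify this, expand the squares. By \eqref{eq:map}, the first line on the right equals
\[
\mv c^H\mv R\mv c+\sum_n\Big(a_n|\mv c^H\mv v_n^\circ|^2-2\re(\mv v_n^{\circ H}\mv c\mv c^H\mv u_n)\Big).
\]
By \eqref{eq:scalar} and \eqref{eq:active}, for fixed $n$ the sum over $k$ in the second line equals
\[
L_n^2\psi_n-2L_n\re(\mv v_n^{\circ H}\mv F_n\mv u_n)+\Tr(\mv F_n\mv R)+\sum_kp_{kn}\nu_k^2
+\sum_{j\in J_n}\Big(a_j\mv v_j^{\circ H}\mv F_n\mv v_j^\circ-2\re(\mv v_j^{\circ H}\mv F_n\mv u_j)\Big).
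\]
Add these expressions and substitute \eqref{eq:psiL}. The coefficient of $a_n$ is $\mv v_n^{\circ H}\mv B_n\mv v_n^\circ-\kappa_n=0$. The terms in $\mv u_n$ add up to $2\re\big((\omega_n\mv h_n-L_n\mv F_n\mv v_n^\circ-\mv B_n\mv v_n^\circ)^H\mv u_n\big)$, which vanishes by \eqref{eq:h}. What remains is $\Tr(\mv W_0\mv R)$ plus a constant. The right side of \eqref{eq:cert} vanishes at $\xi^\circ$, which identifies the constant and proves the claim.

\subsection{Uniqueness}

Take a design satisfying \eqref{eq:dominate}, with power measured by $\mv W$. Let $\xi$ be its canonical lift and $\mv D=\mv R-\mv R^\circ$. Then
\[
\Tr(\mv W_0\mv D)=\Tr(\mv W\mv D)-\alpha\sum_k\mv g_k^H\mv D\mv g_k\le-\alpha\sum_k\mv g_k^H\mv D\mv g_k\le0 .
\]
Every term on the right of \eqref{eq:cert} is non-negative, so all of them vanish, and the displayed inequalities are equalities. In particular,
\begin{equation}\label{eq:vanish}
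\sum_k\Theta_k=\sum_k\Theta_k^\circ,\qquad\mv Q\mv c=\mv0,\qquad\mv c^H\mv u_n=a_n\mv c^H\mv v_n^\circ\quad\forall n .
\end{equation}

Put $t_n=L_n\psi_n$. When $p_{kn}>0$, we have $\mv g_k^H\mv u_n=T_{kn}b_{kn}/L_n$ and $\phi_{kn}=0$. These give $T_{kn}=t_nL_n$ and $\mv g_k^H\mv u_n=t_nb_{kn}$. Taking $k\le m$ shows that the component of $\mv u_n$ in $\mathbb C^m$ is $t_n\mv z_n$. For $j\in\mathcal X$, the last sum in \eqref{eq:cert} with $k=1$ then gives $a_j=t_j$. Thus \eqref{eq:scalar} becomes
\begin{equation}\label{eq:theta}
\Theta_k=L_nt_n+\sum_{j\in J_n}|b_{kj}|^2t_j\qquad\text{whenever }p_{kn}>0 .
\end{equation}
For $k=1$ this is a linear system in $t_1,\dots,t_N$. It is strictly diagonally dominant because $L>2N$, and its unique solution is $t_n=t:=\Theta_1/L$ for all $n$. Equation \eqref{eq:theta} with $n=1$ now gives $\Theta_k=t\Theta_k^\circ$ for every $k$, so $t=1$ by \eqref{eq:vanish}. Hence $\Theta_k=\Theta_k^\circ$ and $\psi_n=\psi_n^\circ$, and $a_n=1$ for $n\in\mathcal X$. Using $\mv h_n^H\mv u_n=T_n$ in \eqref{eq:psiL}, we obtain
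\begin{equation}\label{eq:D}
\mv g_k^H\mv D\mv g_k=0\quad\forall k,\qquad\qquad\omega_n\mv h_n^H\mv D\mv h_n=\kappa_n(a_n-1)\quad\forall n .
\end{equation}

In Case A, $M_0=m$, so $\mv u_n=\mv v_n^\circ$ for all $n$. By (b) and \eqref{eq:vanish}, $a_n=1$ also for $n\notin\mathcal X$. Then $\mv D=\mv Q-\mv\Pi$, which lies in $\mathbb H(\mathcal D)$ since $\mv Q\mv c=\mv0$. By \eqref{eq:D} and \eqref{eq:span}, $\mv D=\mv0$.

In Case B, all $\mv g_k$ and all $\mv h_n$ with $n\in\mathcal P=\mathcal X$ lie in $\mathcal D$. So \eqref{eq:D} and \eqref{eq:span} give $\mv\Pi\mv D\mv\Pi=\mv0$. If $\delta_1=0$, then $\mv\Pi=\mv I$ and every $n$ lies in $\mathcal X$, so $\xi=\xi^\circ$. If $\delta_1=1$, then \eqref{eq:vanish} gives $\mv u_n=\mv z_n$ for $n\in\mathcal X$ and $\mv u_n=\mv z_n+a_n\mv c$ for $n\notin\mathcal X$. Hence $\mv R\mv c=\sum_{n\notin\mathcal X}\mv u_n$, and
\[
\mv D\mv c=\rho\,\mv c,\qquad\rho=\sum_{n\notin\mathcal X}(a_n-1).
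\]
It follows that $\mv D=\rho\,\mv c\mv c^H$. By \eqref{eq:ch} and \eqref{eq:D}, $a_n-1=\rho/\omega_n$ for $n\notin\mathcal X$. Summing over these $n$ and using $\sum_n1/\omega_n<1$ gives $\rho=0$, and then all $a_n=1$.

In both cases $\xi=\xi^\circ$. Therefore $\mv R=\mv R^\circ$ and $\mv Q=\mv Q^\circ$, as claimed.

\end{document}
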